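\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}

\begin{document}
\title{Minimizers of the homogeneous Kepler action\\ with prescribed winding number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
We study the action of the potential $1/|u|^\alpha$, $1<\alpha<2$, on plane loops
winding $k$ times around the origin. We prove Fenucci's conjecture that for
$2-1/k<\alpha<2-1/k^2$ the minimizer is the orbit with a single radial
oscillation. We also show that the orbit with $q$ radial oscillations has Morse
index $2q-2$, so that every collisionless local minimizer is a global one.
}

\section*{Introduction}
Fix $T>0$, an integer $k\ge1$ and an exponent $1<\alpha<2$. Let $\Lambda_k$ be the set
of loops $u\in H^1(\mathbb R/T\mathbb Z,\mathbb C)$ which avoid the origin and wind
$k$ times around it, and let $\overline\Lambda_k$ be its union with the set of loops
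passing through the origin. (Negative $k$ are reduced to positive ones by
conjugation.) The critical points in $\Lambda_k$ of the action
$$
A(u)=\int_0^T\Big(\frac12|\dot u|^2+\frac1{|u|^\alpha}\Big)dt
$$
are the solutions of $\ddot u=-\alpha u/|u|^{\alpha+2}$. A solution is called
circular if $|u|$ is constant, and $q$-precessing if $|u|$ has minimal period $T/q$.

The minimizers for the Newtonian exponent $\alpha=1$ were found by Gordon
(\cite{G}), and homogeneous potentials were taken up by Venturelli (\cite{V2}).
Recently Fenucci (\cite{F}) treated all $k$ and all $1<\alpha<2$. He showed that a
minimizer is a collision-ejection, a precessing or a circular solution, according
to the position of $\alpha$ with respect to $2-1/k$ and $2-1/k^2$. For $k\ge5$
several values of $q$ compete in part of the middle range. He left open which one
minimizes, and conjectured that it is always $q=1$ (\cite{F}, \S6).

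We prove this conjecture, together with the uniqueness of the minimizer up to
symmetry. The proof rests on a sharp lower bound for the action of a loop in terms
of its least and greatest distances from the origin. This bound also covers loops
with collisions, so neither an existence theorem nor the results of \cite{F} are
needed.

The third section goes beyond the conjecture. There we compute the Morse index of
every critical point in $\Lambda_k$ and find that
\begin{itemize}
\item every local minimizer in $\Lambda_k$ is a global minimizer, and
\item for an arbitrary central potential, no $q$-precessing solution with $q\ge2$
is a local minimizer.
\end{itemize}

\section{Preliminaries}
The material of this section is known. We include the short proofs.

Write $u=re^{i\theta}$. A solution with energy $-h$ and angular momentum
$c=r^2\dot\theta$ satisfies
$$
\dot r^2=2P(r),\qquad \ddot r=P'(r),\qquad
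P(r)=P_{h,c}(r):=r^{-\alpha}-h-\frac{c^2}{2r^2}.
$$
Since $\frac{d^2}{dt^2}(r^2/2)=(2-\alpha)r^{-\alpha}-2h$, a solution in $\Lambda_k$
has $h>0$, and clearly $c>0$. From now on $h>0$ and $c\ge0$.

The function $r^2P=r^{2-\alpha}-hr^2-c^2/2$ is strictly concave on $[0,\infty)$.
The set where it is non-negative is therefore empty or an interval $[r_-,r_+]$. Put
$$
\nu:=\frac{2-\alpha}{2\alpha},\qquad \eta:=c\,h^{\nu}.
$$
Then $P_{h,c}(h^{-1/\alpha}\rho)=hP_{1,\eta}(\rho)$. So the interval exists exactly
for $0\le\eta\le\eta_0$, where $\eta_0^2=2\max_\rho(\rho^{2-\alpha}-\rho^2)$. We have
$r_-=0$ precisely when $\eta=0$, and $r_-=r_+$ precisely when $\eta=\eta_0$. The
{\bf radial action} has the form
$$
I(h,c):=2\int_{r_-}^{r_+}\sqrt{2P}\,dr=h^{-\nu}J(\eta).
$$
The function $J$ is continuous on $[0,\eta_0]$, smooth on $(0,\eta_0)$, and
positive except at $\eta_0$, where it vanishes.

For $0<\eta<\eta_0$ the period of $r$ and the {\bf apsidal angle}, that is the
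increase of $\theta$ during one such period, are
$$
\tau=2\int_{r_-}^{r_+}\frac{dr}{\sqrt{2P}}=-\frac{\partial I}{\partial h},
\qquad
\Theta=2\int_{r_-}^{r_+}\frac{c\,dr}{r^2\sqrt{2P}}=-\frac{\partial I}{\partial c}.
$$
Hence
\begin{equation}\label{tau}
\Theta=-J'(\eta),\qquad
\tau=\nu h^{-\nu-1}\big(J(\eta)+\eta\,\Theta(\eta)\big).
\end{equation}

The monotonicity in the next statement can be found in \cite{R}. We derive it from
Chicone's convexity criterion (\cite{C}).

\medskip
{\bf Lemma.}
{\it On $(0,\eta_0)$ we have $\Theta'<0$. The limits of $\Theta$ at $0$ and at
$\eta_0$ are $2\pi/(2-\alpha)$ and $2\pi/\sqrt{2-\alpha}$, respectively.}

\medskip
{\it Proof.} Take $h=1$ and substitute $\eta/r=\beta x$, where
$\beta^{2-\alpha}=2\eta^{-\alpha}$. This gives
$$
\Theta=2\int_{x_-}^{x_+}\frac{dx}{\sqrt{x^\alpha-x^2-\varepsilon}},
\qquad \varepsilon=2\beta^{-2},\qquad \frac{d\varepsilon}{d\eta}>0,
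$$
where $x_\pm$ are the zeros of the radicand. Let $f(x)=x-\frac\alpha2x^{\alpha-1}$,
let $x_0$ be its positive zero and $U(x)=\int_{x_0}^xf$. Then $\Theta$ is the period
of the oscillator $x''+f(x)=0$ at an energy $E=\mbox{const}-\varepsilon/2>0$.

Let $x=X(s)$ be the inverse of $s=\mathrm{sign}(x-x_0)\sqrt{2U(x)}$, and set
$N=U/f^2$, a smooth function. We have $X'=s/f$, $X''=N'(x)$ and
$\Theta=2\int_{-\pi/2}^{\pi/2}X'(\sqrt{2E}\sin\phi)\,d\phi$. Differentiation and an
integration by parts yield
$$
E\,\frac{d\Theta}{dE}=\int_{x_-}^{x_+}\frac{N'f\,dx}{\sqrt{2(E-U)}}
=\int_{x_-}^{x_+}N''\sqrt{2(E-U)}\,dx .
$$
Put $H:=f^4N''=6Uf'^2-3f^2f'-2Uff''$ and $K:=2Uf'-f^2$. Both vanish at $x_0$, and
$$
K'=2Uf'',\qquad H'=5f''K-2Uff'''.
$$
As $1<\alpha<2$, we have $f''>0$ and $f'''<0$. So $K$, and then $H'$, have the sign
of $x-x_0$. Thus $N''>0$ for $x\ne x_0$, and $\Theta'(\eta)<0$.

The limit at $\eta_0$ is $2\pi/\sqrt{f'(x_0)}$, with $f'(x_0)=2-\alpha$. The limit at
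$0$ is $2\int_0^1(x^\alpha-x^2)^{-1/2}dx=2\pi/(2-\alpha)$. Passing to the limit is
allowed because, on a fixed neighbourhood of $0$, the radicand has derivative at
least $x^{\alpha-1}$ and is therefore at least $(x-x_-)^\alpha/\alpha$.
\hfill$\Box$

\medskip
We shall use the following list of periodic motions. Uniqueness is always meant up
to rotations of the plane and translations of time.

\medskip
{\it Remarks.}
\begin{enumerate}
\item[1.1] For $\eta=0$ the particle leaves the origin along a ray and falls back
after the time $-\partial I/\partial h=\nu h^{-\nu-1}J(0)$. If this time is $T$, we
get the {\bf collision-ejection} loop, an element of $\overline\Lambda_k$.

\item[1.2] For $0<\eta<\eta_0$ we get a $q$-precessing solution in $\Lambda_k$ if and
only if $q\Theta=2\pi k$ and $q\tau=T$. By (\ref{tau}) this means
$$
qJ'(\eta)+2\pi k=0,\qquad T=\nu h^{-\nu-1}\big(qJ(\eta)+2\pi k\eta\big).
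$$
By the Lemma such a solution exists exactly when
$k(2-\alpha)<q<k\sqrt{2-\alpha}$, and it is then unique.

\item[1.3] For $\eta=\eta_0$ the motion is circular. Its angular velocity $\omega$
satisfies $c\omega=|\dot u|^2=\alpha r^{-\alpha}=h/\nu$. So $k$ turns take the time
$\nu h^{-\nu-1}\cdot2\pi k\eta_0$.
\end{enumerate}

\section{The global minimizer}
{\bf Theorem.}
{\it The action has a unique minimizer on $\overline\Lambda_k$. It is
\begin{enumerate}
\item[(i)] the collision-ejection loop, if $\alpha\le2-1/k$,
\item[(ii)] the $1$-precessing solution, if $2-1/k<\alpha<2-1/k^2$,
\item[(iii)] the circular solution, if $\alpha\ge2-1/k^2$.
\end{enumerate}
With $m:=\min_{0\le\eta\le\eta_0}\big(J(\eta)+2\pi k\eta\big)$, the minimum is
\begin{equation}\label{value}
\frac{2+\alpha}{2-\alpha}\,(\nu m)^{\frac{2\alpha}{2+\alpha}}\,
T^{\frac{2-\alpha}{2+\alpha}} .
\end{equation}}

{\it Remarks.}
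\begin{enumerate}
\item[2.1] Part (ii) is the conjecture. The two thresholds and the division into
three types are due to Fenucci (\cite{F}).

\item[2.2] Venturelli's argument (\cite{V1}) carries the result over to the planar
three-body problem with potential $\sum m_im_j|u_{ij}|^{-\alpha}$, where
$u_{12},u_{23},u_{31}$ are the sides of the triangle. With the centre of mass fixed
and total mass $M$, the action is
$$
\sum\frac{m_im_j}{M}\int_0^T\Big(\frac12|\dot u_{ij}|^2+M|u_{ij}|^{-\alpha}\Big)dt .
$$
In case (ii) its minimum among loops with all three sides in $\overline\Lambda_k$ is
therefore attained by the equilateral motion whose sides are $1$-precessing.
\end{enumerate}

We deduce the Theorem from the following inequality.

\medskip
{\bf Proposition.}
{\it Let $u\in\overline\Lambda_k$ have finite action, and put $r=|u|$, $a=\min r$,
$b=\max r$.
\begin{enumerate}
\item[(A)] There exist $h>0$ and $c\ge0$ with $[r_-,r_+]=[a,b]$, and for these
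$$
A(u)\ \ge\ \Phi(h,c):=I(h,c)+2\pi kc+hT .
$$
\item[(B)] Equality holds if and only if $\dot r^2=2P(r)$ and $r^2\dot\theta=c$
almost everywhere, and $\mathbb R/T\mathbb Z$ is the union of two arcs on each of
which $r$ is monotone.
\end{enumerate}}

Assume this for the moment. In the variables
$(h,\eta)\in(0,\infty)\times[0,\eta_0]$ we have
$$
\Phi=h^{-\nu}j(\eta)+hT,\qquad j(\eta):=J(\eta)+2\pi k\eta>0 .
$$
Since $j'=2\pi k-\Theta$, the Lemma shows that $j$ is strictly convex. So it takes
its minimum $m$ at a single point $\eta_*$, and $\Phi$ takes its minimum at the
single point $(h_*,\eta_*)$, where
\begin{equation}\label{hstar}
T=\nu h_*^{-\nu-1}m .
\end{equation}
The minimum of $\Phi$ is $(1+1/\nu)h_*T$, which is the number (\ref{value}). By part
(A) it is a lower bound for $A$ on $\overline\Lambda_k$. Let $u_*$ be the motion with
constants $(h_*,\eta_*)$.

\medskip
{\bf Case (i)}, $k(2-\alpha)\ge1$.\\
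By the Lemma $j'>0$, so $\eta_*=0$ and $m=J(0)$. By (\ref{hstar}) and Remark 1.1,
$u_*$ is the collision-ejection loop.

\medskip
{\bf Case (ii)}, $k(2-\alpha)<1<k\sqrt{2-\alpha}$.\\
Now $j'$ changes sign, so $0<\eta_*<\eta_0$ and $\Theta(\eta_*)=2\pi k$. By
(\ref{hstar}) and Remark 1.2, $u_*$ is the $1$-precessing solution in $\Lambda_k$.

\medskip
{\bf Case (iii)}, $k\sqrt{2-\alpha}\le1$.\\
Here $j'<0$, so $\eta_*=\eta_0$ and $m=2\pi k\eta_0$. By (\ref{hstar}) and Remark 1.3,
$u_*$ is the circular solution in $\Lambda_k$.

\medskip
In each case $u_*$ satisfies the conditions of part (B). Hence $A(u_*)=\min\Phi$ and
$u_*$ is a minimizer.

Conversely, let $u$ be any minimizer. Then its constants in part (A) are
$(h_*,\eta_*)$, and it satisfies the conditions of part (B). In case (iii) this says
that $u$ is the circular solution. In the other two cases $r$ goes monotonically from
$a$ to $b$ and back, with $|\dot r|=\sqrt{2P(r)}$. The time it spends in $(a,b)$ is
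$2\int_a^b dr/\sqrt{2P}$, which we have just seen to be $T$. So $r$ rests neither at
$a$ nor at $b$, and $r=|u_*|$ after a translation of time. The set $\{r>0\}$ is
connected, and $r^2\dot\theta=c$ determines $\theta$ on it up to a constant. This
proves the Theorem.

\medskip
{\it Proof of the Proposition}

The function $s\mapsto s^{1-\alpha/2}$ is increasing, strictly concave and zero at
$0$. Consider its chord over $[a^2,b^2]$, or its tangent at $b^2$ if $a=b$. This line
is the graph of $s\mapsto hs+c^2/2$ for some $h>0$ and $c\ge0$, and $c=0$ exactly when
$a=0$. Putting $s=r^2$, we see that $[r_-,r_+]=[a,b]$ for these constants.

In particular $P(r(t))\ge0$ whenever $r(t)>0$, which is the case for almost all $t$
since the action is finite. On this open set $\dot\theta$ is defined almost
everywhere. Completing squares, as in the Maupertuis--Jacobi principle, we get
\begin{align*}
\frac12|\dot u|^2+r^{-\alpha}
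={}&\frac12\Big(|\dot r|-\sqrt{2P(r)}\Big)^2
+\frac12\Big(r\dot\theta-\frac cr\Big)^2\\
&+|\dot r|\sqrt{2P(r)}+c\,\dot\theta+h .
\end{align*}
The integral of $c\,\dot\theta$ over a period is $2\pi kc$, because $u\in\Lambda_k$
if $a>0$, and $c=0$ if $a=0$.

Choose a time at which $r=a$ and another at which $r=b$. They cut
$\mathbb R/T\mathbb Z$ into two arcs, on each of which
$$
\int|\dot r|\sqrt{2P(r)}\,dt\ \ge\ \int_a^b\sqrt{2P}\,dr=\frac12I(h,c).
$$
As $P>0$ on $(a,b)$, equality holds exactly when $r$ is monotone on the arc.
Integrating the identity above now gives both (A) and (B).
\hfill$\Box$

\section{Morse indices and local minimizers}
The Morse index of a critical point is the largest dimension of a subspace on which
the second variation of the action is negative definite. In this section we also
allow the potential $r^{-\alpha}$ to be replaced by any $V\in C^2(0,\infty)$, and then
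$P=V-h-c^2/(2r^2)$. Every critical point in $\Lambda_k$ is still circular or
$q$-precessing for some $q\ge1$.

First we remove the angle. Put $S=S(r):=\int_0^Tr^{-2}dt$ and
$\psi:=\dot\theta-2\pi k/(Sr^2)$. The triples $(r,\theta(0),\psi)$, with $r>0$ in $H^1$
and $\psi\in L^2$ of mean zero, are smooth coordinates on $\Lambda_k$, and
$$
A=B(r)+\frac12\int_0^Tr^2\psi^2dt,\qquad
B(r):=\int_0^T\Big(\frac12\dot r^2+V(r)\Big)dt+\frac{2\pi^2k^2}{S(r)} .
$$
At a critical point $\psi=0$ and $c=2\pi k/S$. The Morse index is thus the index of
the second variation of $B$, which is
$$
Q(\varphi)=Q_0(\varphi)+\frac{4c^2}{S}\,\ell(\varphi)^2,
$$
where
$$
Q_0(\varphi):=\int_0^T\big(\dot\varphi^2+P''(r)\varphi^2\big)dt,\qquad
\ell(\varphi):=\int_0^T\frac{\varphi}{r^3}\,dt .
$$
Let $L:=-d^2/dt^2+P''(r)$ be the operator of $Q_0$. We count its negative eigenvalues
by the usual method, from Sturm theory and the derivative of the period with respect
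to the energy.

\medskip
{\bf Lemma 3.1.}
{\it At a $q$-precessing solution the index of $Q_0$ is at least $2q-1$. If
$V=r^{-\alpha}$, it is equal to $2q-1$.}

\medskip
{\it Proof.} We may assume that $r$ is least at $t=0$, so that $r$ is even. Splitting
periodic functions into odd and even parts splits $L$ into its Dirichlet and Neumann
realizations on $[0,T/2]$.

The function $\dot r$ solves $L\dot r=0$. It vanishes at $0$, at $T/2$ and at exactly
$q-1$ points in between. So $0$ is the $q$-th Dirichlet eigenvalue, and there are
$q-1$ negative ones. The $q$-th Neumann eigenvalue is strictly smaller than the $q$-th
Dirichlet eigenvalue. This gives the first assertion.

Let now $V=r^{-\alpha}$. Denote by $r(t;h,c)$ the radial motion starting at $r_-$, and
put $y:=-\partial r/\partial h$. Then $Ly=0$ and $\dot y(0)=0$. Differentiating
$\dot r^2=2P(r)$ with respect to $h$ we find
$$
\dot r\,\dot y-\ddot r\,y=1 .
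$$
So $y$ and $\dot r$ are independent, and by Sturm's separation theorem $y$ has exactly
$q$ zeros in $(0,T/2)$. Moreover $y=-1/\ddot r$ at $T/2$. Differentiating the identity
$\dot r(q\tau/2;h,c)=0$ gives $\dot y=\frac q2\,\ddot r\,\partial\tau/\partial h$ at
the same point. Hence
$$
y(T/2)\,\dot y(T/2)=-\frac q2\,\frac{\partial\tau}{\partial h}.
$$
This number is positive by (\ref{tau}), because $J+\eta\Theta$ is positive, has
derivative $\eta\Theta'<0$, and $\eta$ increases with $h$.

The Pr\"ufer angle $\vartheta$ of $y$, defined by $\cot\vartheta=\dot y/y$ and
$\vartheta(0)=\pi/2$, therefore ends in $(q\pi,q\pi+\pi/2)$. Its end value increases
with the spectral parameter, and the Neumann eigenvalues correspond to the end values
$\pi/2+n\pi$, $n\ge0$. So exactly $q$ of them are negative.
\hfill$\Box$

\medskip
{\bf Lemma 3.2.}
{\it If $V=r^{-\alpha}$, then at a $q$-precessing solution the index of $Q$ is one less
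than that of $Q_0$.}

\medskip
{\it Proof.} We move $(h,\eta)$ along the curve $\tau=T/q$. Since $J+\eta\Theta$ has
negative derivative, (\ref{tau}) gives $dh/d\eta<0$ on this curve. So $c=\eta h^{-\nu}$
satisfies $dc/d\eta>0$. We take $c$ as parameter and obtain $d\Theta/dc<0$.

The derivative $\zeta:=dr/dc$ along the curve is $T$-periodic. Differentiating
$\ddot r=V'(r)+c^2/r^3$ gives $L\zeta=-2c/r^3$, that is
$$
Q_0(\zeta,\varphi)=-2c\,\ell(\varphi)\quad\mbox{for all }\varphi .
$$
Differentiating $q\Theta=cS$ gives $S-2c\,\ell(\zeta)=q\,d\Theta/dc<0$. Thus
$\lambda:=2c\,\ell(\zeta)>S>0$.

Consequently $H^1=\mathbb R\zeta\oplus\ker\ell$, and this decomposition is orthogonal
for both $Q_0$ and $Q$. The two forms agree on $\ker\ell$, while
$$
Q_0(\zeta)=-\lambda<0,\qquad Q(\zeta)=-\lambda+\lambda^2/S>0 .
$$
This proves the Lemma.
\hfill$\Box$

\medskip
{\bf Theorem.}
{\it
\begin{enumerate}
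\item[(A)] For any $V\in C^2(0,\infty)$, a $q$-precessing solution has Morse index at
least $2q-2$. So a local minimizer in $\Lambda_k$ is circular or $1$-precessing.
\item[(B)] For $V=r^{-\alpha}$, $1<\alpha<2$, the index of a $q$-precessing solution is
exactly $2q-2$, and every local minimizer in $\Lambda_k$ minimizes the action on the
whole of $\overline\Lambda_k$.
\end{enumerate}}

{\it Proof.} The forms $Q$ and $Q_0$ agree on a hyperplane, so (A) follows from Lemma
3.1. The value of the index in (B) is given by Lemmas 3.1 and 3.2.

Let $V=r^{-\alpha}$ and let $u\in\Lambda_k$ be a local minimizer. If $u$ is
$1$-precessing, then Remark 1.2 places us in case (ii) of the Theorem of Section 2,
and $u$ is the global minimizer.

Otherwise $u$ is circular, with angular velocity $\omega=2\pi k/T$ and
$P''(r)=-(2-\alpha)\omega^2$. For $\varphi=\cos(2\pi t/T)$ we have $\ell(\varphi)=0$
and
$$
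0\le Q(\varphi)=\frac{2\pi^2}{T}\big(1-k^2(2-\alpha)\big).
$$
This is the condition of case (iii), so $u$ is again the global minimizer.
\hfill$\Box$

\end{document}
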